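# Fine-tuning and critical scaling of the vacuum energy in dissipative $q$-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** In $q$-theory the vacuum energy vanishes in equilibrium, but an expanding universe need not reach equilibrium. Klinkhamer, Savelainen, and Volovik added a dissipative source that vanishes in de Sitter space. They found numerically that the Minkowski vacuum still requires fine-tuning, and suggested that de Sitter space must decay. Here this is proved for any number of $q$-fields and a general class of smooth sources: near equilibrium, the initial states with final vacuum energy in $[0,\Lambda]$ have measure $O(\Lambda)$. For their model, the Minkowski basin is shown to be a hypersurface that divides the whole space of expanding data into de Sitter and collapsing solutions. Near its oscillating part, the final vacuum energy scales as a power of the distance to it, with exponent $\sqrt{2/3}$ for radiation. Smoothness cannot be dropped. A quadratic source with a continuous coefficient keeps every de Sitter vacuum stable and yet drives an open set of states to the Minkowski vacuum.

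## I. Introduction

The $q$-theory approach to the cosmological constant problem [1] describes the vacuum by conserved variables $q$ with conjugate chemical potentials [2]. The gravitating vacuum energy is then a thermodynamic potential, which is zero in a self-sustained equilibrium. In the reversible theory, however, the chemical potentials are integration constants, and a flat Friedmann–Robertson–Walker (FRW) universe reaches the Minkowski vacuum only if they are tuned [3].

Klinkhamer, Savelainen, and Volovik (KSV) [4] let the chemical potential relax through a source that is quadratic in time derivatives. For one $q$-field, their numerical solutions either approached de Sitter space or collapsed, with a separatrix in between. They inferred that de Sitter space must radiate or be unstable if the Minkowski vacuum is to be an attractor. They left open whether several $q$-fields could evade this conclusion, and whether the separatrix extends over all initial data. A source that acts in de Sitter space does give an attractor [5,6], and later discussions have taken de Sitter decay to be necessary [7]. I know of no proof.

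This article answers both questions and shows where the inference fails. The difficulty is that the Minkowski vacuum is a degenerate fixed point, with only zero and imaginary eigenvalues. A line of stable de Sitter vacua ending there does not exclude an open basin, as Theorem 4 shows.

The closest rigorous work concerns a different theory. If the oscillations of a single $q$-field are averaged out and all corrections are dropped, the KSV equations become Calogero's diffusion cosmology [8]. Alho, Calogero, Machado Ramos, and Soares [9] reduced that model to a planar system, in which a saddle with $a\propto t$ separates de Sitter expansion from collapse. That coasting solution is theirs. The new points here are the control of the full oscillating equations, the bound for general sources and several fields, the scaling law, and the counterexample.

The proofs use normal forms [10] and the order-preserving property of cooperative systems [11]. Averaging for oscillating cosmologies is treated in Refs. [12,13]. The idea of obtaining an exponent from the unstable mode of a self-similar solution comes from critical collapse [14].

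## II. $Q$-theory dynamics

### A. Several vacuum variables

I use the dimensionless variables of Ref. [4], but call the cosmic time $t$. The vacuum variables are $f\in\mathbb R^K$, with energy density $\epsilon(f)$ and chemical potentials $u\in\mathbb R^K$. The inverse gravitational coupling is proportional to $k(f)$, normalized so that $k=f$ in the KSV model. The functions $\epsilon$ and $k$ are smooth. Matter has energy density $r_M\ge0$ and a constant equation of state, with
$$n\equiv3(1+w_M)\in[3,4].$$
With Hubble parameter $h$, the flat FRW equations are
$$
\begin{gathered}
u=\nabla\epsilon-(\dot h+2h^2)\nabla k,\qquad \dot u=s,\\
h\dot k+kh^2=\epsilon-u\cdot f+r_M,\qquad \ddot k-h\dot k+2k\dot h=-n\,r_M .
\end{gathered}\tag{1}
$$
They imply $\dot r_M+nhr_M=f\cdot s$. The *KSV model* has $K=1$ and
$$
k=f,\qquad \epsilon=-\tfrac12f^2+\tfrac16f^4,\qquad s=\gamma_f\dot f^2+\gamma_h\dot h^2,\tag{2}
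$$
with $\gamma_f,\gamma_h\ge0$ not both zero.

An *equilibrium* is a static solution $f=f_0\neq0$ with $h=r_M=0$, so that $\epsilon=f\cdot\nabla\epsilon$. I assume that $k>0$, $\nabla k\ne0$, and that the Hessian of $\epsilon$ is positive definite at $f_0$. The last condition is positive compressibility.

### B. Vacuum energy, oscillation, and matter

At fixed $u$, the theory is a form of $f(R)$ gravity [15], so it is convenient to pass to the Einstein frame. Put $k=e^{2\chi}$. Near equilibrium, this relation and the first equation in (1) determine $f$ and $\dot h+2h^2$ as smooth functions of $(\chi,u)$. The function $V=\epsilon-u\cdot f$ obeys $V_k=\dot h+2h^2$ and $V_u=-f$. At equilibrium, $V=V_k=0$ and $V_{kk}^{-1}=\nabla k\cdot(\nabla^2\epsilon)^{-1}\nabla k>0$. Define
$$
d\tau=\sqrt k\,dt,\quad p=\chi',\quad \mathcal H=\frac h{\sqrt k}+p,\quad U=\frac V{k^2},\quad \rho=\frac{r_M}{k^2},\quad \sigma=\frac s{\sqrt k},
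$$
where a prime means $d/d\tau$. Equations (1) become
$$
\begin{gathered}
\mathcal H^2=p^2+U+\rho,\qquad \mathcal H'=-3p^2-\tfrac n2\rho,\qquad u'=\sigma,\\
p'=-3\mathcal Hp-\tfrac12U_\chi+\tfrac{4-n}2\rho,\qquad
\rho'=-n\mathcal H\rho+(n-4)p\rho+Q,
\end{gathered}\tag{3}
$$
with $Q=-U_u\cdot\sigma=k^{-5/2}f\cdot s$.

By the Morse lemma, $U=\lambda(u)+\xi(\chi,u)^2$ with $\xi_\chi>0$. The minimum $\lambda(u)$ is the vacuum energy at given chemical potentials. Since $\nabla\lambda=-f/k^2\ne0$, we can use coordinates $u=(\lambda,\nu)$ with $\nu\in\mathbb R^{K-1}$. In terms of $\zeta=\xi+ip$,
$$
\begin{gathered}
\mathcal H^2=\lambda+|\zeta|^2+\rho,\qquad \lambda'=-Q-2\xi\,\xi_u\cdot\sigma,\\
\zeta'=-i\xi_\chi\zeta-3i\mathcal Hp+i\tfrac{4-n}2\rho+\xi_u\cdot\sigma .
\end{gathered}\tag{4}
$$
The vacua form the manifold $\mathcal V=\{\zeta=\rho=0\}$. They are de Sitter spaces for $\mathcal H\neq0$ and Minkowski spaces for $\mathcal H=0$. Let $\omega(\nu)$ be the value of $\xi_\chi$ at the latter.

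### C. Irreversible dynamics

Let $s$ be a smooth function of the state in a neighborhood of the equilibrium, such that:

* **(A)** $s=0$ on $\mathcal V$, so that de Sitter space does not radiate;
* **(B)** $f\cdot s\ge0$ whenever $r_M\ge0$, so that energy flows into matter;
* **(C)** no expanding de Sitter vacuum is linearly unstable;
* **(D)** $\partial s/\partial\xi=\partial s/\partial p=0$ on $\mathcal V$, at fixed $\mathcal H,\rho,\nu$.

For $K=1$, condition (D) follows from (A) and (B). For any $K$, all four conditions hold if each component of $s$ is a quadratic form in $\dot f$ and $\dot h$ with smooth coefficients and $f\cdot s\ge0$. (For $K>1$, $\dot f$ contains $s$, and one solves for $s$ by the implicit function theorem.) Condition (B) preserves $\rho\ge0$.

On $\mathcal V$, the number $\partial_\rho Q-n\mathcal H$ is an eigenvalue of the linearized flow. By (B), $\partial_\rho Q\ge0$ there. By (C), it vanishes at $\mathcal H=0$, and it is therefore $O(\mathcal H^2)$. Let $I$ be the ideal of smooth functions generated by $\zeta,\bar\zeta,\rho$. Then
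$$
\sigma=O(|\zeta|^2+|\rho|),\qquad Q,\ \lambda'\in I^2+\mathcal H^2\rho\,C^\infty .\tag{5}
$$
At a Minkowski vacuum, the part of $Q$ quadratic in $\zeta$ is nonnegative:
$$
Q_2=\Gamma(\nu)|\zeta|^2+\operatorname{Re}\big(c(\nu)\zeta^2\big),\qquad |c|\le\Gamma .
$$
The function $\Gamma$ may have zeros. In the KSV model, $\omega^2=2$ and $\Gamma=2\gamma_f+\gamma_h>0$.

## III. Model equations

Give weight 1 to $\mathcal H,\zeta,\bar\zeta$, weight 2 to $\lambda$ and $\rho$, and weight 0 to $\nu$. Let $\mathcal O_j$ be the class of smooth functions whose Taylor series in $(\mathcal H,\zeta,\bar\zeta,\lambda)$, with $\nu$-dependent coefficients, contains only weights $\ge j$. Where $\zeta=O(\mathcal H)$ and $\lambda=O(\mathcal H^2)$, such a function is $O(\mathcal H^j)$. Each derivative lowers this order by the weight of the variable.

**Lemma 1.** *Near the equilibrium there are smooth coordinates $(H,z,L,\hat\nu)$ that agree with $(\mathcal H,\zeta,\lambda,\nu)$ on $\mathcal V$ and satisfy*
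$$
H-\mathcal H,\ z-\zeta\in\mathcal O_2,\qquad \hat\nu-\nu\in\mathcal O_1,\qquad L-\lambda-\operatorname{Re}\frac{ic\zeta^2}{2\omega}\in\mathcal O_3 .\tag{6}
$$
*With $y=H^2$, $E=|z|^2$, and the time $dN=H\,d\tau$, the equations are*
$$
\begin{aligned}
y_N&=-n(y-L)+(n-3)E+P_3+R,\\
L_N&=-\Gamma E/H+\Gamma_1E+(P_4+R)/H,\\
\hat\nu_N&=(P_2+R)/H,\\
z_N&=\big(-i\omega/H-\tfrac32+P_2/H\big)z+R/H,\\
E_N&=(-3+P_2/H)E+R/H .
\end{aligned}\tag{7}
$$
*Here $\Gamma,\Gamma_1,\omega$ are smooth functions of $\hat\nu$. Each $P_j$ is a polynomial in $(H,E,L)$ of weight $\ge j$ with coefficients smooth in $\hat\nu$. Each $R$ lies in $\mathcal O_{14}$ and vanishes on $\mathcal V$.*

The proof is in Appendix A. The leading terms of (7) show why dissipation does not help. The oscillation energy falls as $e^{-3N}$ whatever the vacuum energy is. A larger $L$ raises $H$, and a larger $H$ reduces the loss $\Gamma E/H$ per e-fold. Differences in vacuum energy are therefore preserved or amplified.

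## IV. Analytic results and discussion

A *$\lambda$-line* is a family of states with $\mathcal H>0$ in which $\lambda$ varies at fixed $(\zeta,\rho,\nu)$.

**Theorem 1.** *Assume (A)–(D). There are a neighborhood $\mathcal U$ of the equilibrium and a constant $C$ with the following properties. Every solution that stays in $\mathcal U$ with $\mathcal H>0$ and $\rho\ge0$ tends to a vacuum, with some energy $\lambda_\infty\ge0$. Let $\mathcal A_\Lambda$ be the set of initial states of such solutions with $\lambda_\infty\le\Lambda$. Then, for every $\Lambda\ge0$, the set $\mathcal A_\Lambda$ meets each $\lambda$-line in a set of diameter at most $C\Lambda$.*

*In particular, $\mathcal A_\Lambda$ has measure $O(\Lambda)$ with respect to $d\lambda\,d^2\zeta\,d\rho\,d\nu$. Moreover, $\mathcal A_0$ lies locally in a Lipschitz graph over $(\zeta,\rho,\nu)$.*

The order $\Lambda$ is already attained for $s=0$, so dissipation cannot improve it. A nonstationary solution that converges to an equilibrium in $\mathcal U$ eventually lies in $\mathcal A_0$. Hence, wherever the flow is smooth, the basin of these equilibria lies in countably many preimages of null sets and has measure zero. Additional $q$-fields therefore give no Minkowski attractor in this class.

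The case of constant $k$, excluded above, is elementary. There $\zeta$ is absent, and (A) makes $du/d\mathcal H=-2\sigma/(n\rho)$ a regular equation. Its integral curves through $\{\mathcal H=\lambda=0\}$ form a hypersurface that contains the basin.

Now consider the KSV model on the four-dimensional space
$$\mathcal X=\{f>0,\ r_M>0,\ \mathcal H>0\},$$
with coordinates $(f,\dot f,h,u)$. Nonstationary expanding data with $r_M=0$, as used in Ref. [4], enter $\mathcal X$ at once. Otherwise $s$ would vanish on an interval, which forces $f$ to be constant.

**Theorem 2.** *In the KSV model, $\mathcal X$ is the disjoint union of three sets:*

* $\mathsf{dS}$, *whose solutions tend to an expanding de Sitter vacuum;*
* $\mathsf M$, *whose solutions tend to the Minkowski vacuum $f=1$;*
* $\mathsf C$, *whose solutions collapse, in the sense that $\mathcal H\to-\infty$.*

*The sets $\mathsf{dS}$ and $\mathsf C$ are open. The set $\mathsf M$ is a nonempty, relatively closed, locally Lipschitz hypersurface. Near each of its points, it has $\mathsf{dS}$ on one side and $\mathsf C$ on the other.*

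Call a solution in $\mathsf M$ *oscillating* if $|\zeta|^2/\mathcal H^3$ does not tend to zero. Write $A\asymp B$ if $A/B$ lies between positive constants.

**Theorem 3.** *In the KSV model, the oscillating states form a nonempty, relatively open subset of $\mathsf M$. It contains all states of $\mathsf M$ near equilibrium with $\rho\le\mathcal H^2/4$. Along an oscillating solution,*
$$
th\to1,\qquad t^2\lambda\to1-\frac2n,\qquad t^2r_M\to\frac2n,\qquad \Gamma t^3|\zeta|^2\to2-\frac4n .
$$
*For states $x\in\mathsf{dS}$ near any given oscillating state,*
$$
\lambda_\infty(x)\asymp\operatorname{dist}(x,\mathsf M)^\beta,\qquad
\beta=\frac4{4-n+\sqrt{n^2+4n-8}} .\tag{8}
$$

The exponent is independent of $\gamma_f$ and $\gamma_h$. It equals $\sqrt{2/3}\approx0.816$ for radiation and $4/(1+\sqrt{13})\approx0.869$ for dust. Since $\beta<1$, dissipation makes the tuning worse. With radiation, a final energy $10^{-120}$ requires a precision of order $10^{-147}$ in the data. The values in Table II of Ref. [4] are concave in $f(1)$, in line with $\beta<1$, but they are too coarse to test (8).

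The last result concerns the smoothness assumption. Keep $k$ and $\epsilon$ from (2), take $n=4$, and let
$$
s=\Gamma_q\dot f^2,\qquad \Gamma_q=\frac{\gamma\,\lambda(u)}{4|\mathcal H|}\ \text{ for }u<-\tfrac13,\qquad \Gamma_q=0\ \text{ otherwise}.\tag{9}
$$
Here $\lambda(u)=\tfrac12[(-3u)^{2/3}-1]$. Physical states with $\lambda>0$ have $\lambda\le\mathcal H^2$. Thus $0\le\Gamma_q\le\gamma|\mathcal H|/4$, and $\Gamma_q$ is continuous on the physical states.

**Theorem 4.** *For the source (9), every expanding de Sitter vacuum is stationary and stable, with the same linearization as for $s=0$. If $\gamma>40$, there is $h_0>0$ such that every state with*
$$
0<\mathcal H<h_0,\qquad \lambda>0,\qquad \rho\ge0,\qquad |\zeta|^2>\frac{40}\gamma\,\mathcal H^2
$$
*tends to the Minkowski vacuum, with $th\to2/3$.*

The vacuum may initially carry almost a fraction $1-40/\gamma$ of the energy, so no tuning of $\lambda$ is involved. A transfer proportional to the product of two densities is known from interacting dark energy [16]. When the usual form $H\rho_M\rho_V/(\rho_M+\rho_V)$ is strong enough to remove the vacuum fraction, it also destabilizes de Sitter space. In (9), the transfer is driven by an oscillation that it does not amplify. The source is phenomenological, and I do not derive it from particle production.

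## V. Conclusion

For smooth dissipation obeying (B) and (D), with any number of $q$-fields, the Minkowski vacuum can attract a set of positive measure only if de Sitter space radiates or is unstable. In the KSV model, the separatrix extends over all expanding data, and the tuning near its oscillating part follows the power law (8). If the dissipation coefficient is only continuous at the Minkowski vacuum, de Sitter decay is no longer necessary.

These results concern flat FRW universes and nondegenerate equilibria. They do not cover the empty vacuum $q=0$, multi-field sources that violate (D), or the form of the final singularity.

## Appendix A. Proof of Lemma 1

Say that a term of weight $j$, in the equation for a coordinate of weight $i$, has degree $j-i$. By (3)–(5), all terms have degree $\ge0$. The part of degree zero is $\zeta'=-i\omega\zeta$, $\lambda'=-Q_2$. Replace $\lambda$ by $\lambda+\operatorname{Re}(ic\zeta^2/2\omega)$. That part becomes
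$$X_0:\qquad \zeta'=-i\omega\zeta,\qquad \lambda'=-\Gamma|\zeta|^2,$$
which is invariant under rotations of $\zeta$.

Split the polynomial vector fields of degree $d\ge1$ by their charge $j$ under these rotations. The operator $[X_0,\cdot\,]$ is linear over functions of $\nu$. On charge $j$ it equals $\pm ij\omega$ plus a nilpotent operator. Indeed, the additional operator maps $\nu$-components into $\zeta$- and $\lambda$-components, maps $\zeta$-components into the $\lambda$-component, and otherwise only lowers the power of $\lambda$. So for $j\ne0$ the operator is invertible, and its inverse is a polynomial in it.

For $d=1,\dots,14$ in turn, there is therefore a field $Y$ of degree $d$ whose time-one flow removes all charged terms of degree $d$. It leaves the lower degrees and the neutral terms of degree $d$ unchanged.

The set $\mathcal V=\{\zeta=0,\ \lambda=\mathcal H^2\}$ is invariant under rotations and weighted dilations. If a field vanishes on $\mathcal V$, so do its pieces of fixed degree and charge, and so do brackets of such fields. Hence each $Y$ and each remainder vanishes on $\mathcal V$.

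It remains to read off the neutral terms of degree one. In $\mathcal H'$ they are $-\frac32|\zeta|^2-\frac n2(\mathcal H^2-|\zeta|^2-\lambda)$. In $\zeta'$ they are $-\frac32\mathcal H\zeta$. The first substitution preserves (5), so the weight-three part of $\lambda'$ lies in $I^2$. Its neutral part is then a multiple of $\mathcal H|\zeta|^2$. This gives (7). ∎

## Appendix B. Proof of Theorem 1

Let $h_*$ bound $\mathcal H$ on $\mathcal U$. Constants $C,c>0$ depend on the model, but not on the size of $\mathcal U$, which is taken small. Set $N=0$ at the initial state.

**Lemma 2.** *A solution that stays in $\mathcal U$ with $\mathcal H>0$ and $\rho\ge0$ tends to a vacuum. Moreover, $N\to\infty$, and*
$$
\lambda\ge\lambda_\infty-C\mathcal H^3,\qquad \mathcal H^2\le\lambda_\infty+C\mathcal H(0)\,e^{-N/2}.\tag{10}
$$

*Proof.* The equation for $\mathcal H'$ gives $\int_\tau^\infty(p^2+\rho)\le\mathcal H$. Also,
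$$
(\xi p)'=\xi_\chi(p^2-\xi^2)-3\mathcal H\xi p+\tfrac{4-n}2\rho\,\xi+p\,\xi_u\cdot\sigma .\tag{11}
$$
The last three terms are small multiples of $|\zeta|^2+\rho$. So $|\zeta|^2+\rho$ is integrable. It tends to zero because its derivative is bounded, and
$$\int_\tau^\infty(|\zeta|^2+\rho)\le C(\mathcal H+|\zeta|^2).$$
By (5), $u$ converges, and the limit is a vacuum.

Let $J(\tau)^2$ be the supremum of $\mathcal H^2+|\zeta|^2+\rho$ over later times. Up to $O\big(J^2(|\zeta|^2+\rho)\big)$, the term $\xi\,\xi_u\cdot\sigma$ is a cubic form in $\zeta$ plus $\rho$ times a linear form. We have $\zeta'=-i\omega\zeta+O(J^2)$ and $\rho'=Q_2+O\big(J(|\zeta|^2+\rho)\big)$. Since all these monomials have nonzero charge, their sum is the derivative of an expression of the same type, up to an error of the same order.

Integrating $\lambda'$ in (4) and using $Q\ge0$ gives $\lambda\ge\lambda_\infty-CJ^3$. The constraint then gives $J^2\le2\mathcal H^2+CJ^3$, so $J\le2\mathcal H$. This proves the first bound in (10). It follows that $H=\mathcal H(1+O(\mathcal H))$ and $\mathcal H'\ge-C\mathcal H^2$, so $N\to\infty$.

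Put $\Theta=\mathcal H^2-\lambda_\infty\ge0$. The coordinate change fixes $\mathcal V$ and the remainders vanish there. Hence $|\zeta|\le C(|z|+\rho)$ and $|R|\le CH^{12}(|z|+\rho)$. From (3), (7), and (5), respectively,
$$
\Theta_N\le-2\rho,\qquad |z|_N\le-|z|+H\rho,\qquad |\lambda_N|\le C(|z|+H\rho).
$$
Integration to infinity gives $\lambda-\lambda_\infty\le C(|z|+H\Theta)$. Since $\Theta=\lambda-\lambda_\infty+|\zeta|^2+\rho$, there is a constant $B$ with
$$
\Theta\le B|z|+2\rho .\tag{12}
$$
The function $F=\Theta+B|z|$ then obeys $F_N\le-(B|z|+\rho)\le-F/2$, and $F(0)\le C\mathcal H(0)$. ∎

For a small constant $\eta$, call a solution *tame* on $[0,N_1]$ if, on that interval,
$$\rho\ge0,\qquad \lambda\ge-\mathcal H^2/10,\qquad 0<H\le\eta e^{-N/4}.$$
Then $\hat\nu$ changes by $O(\eta)$, so the solution stays in the domain of Lemma 1.

Put $g=\Gamma E/H^3$. For a tame solution, (7) gives $|g_N|\le C(1+g)$ and $(L/y)_N=-g+O(1)$, with $L/y$ bounded. So $g$ has bounded integral over each unit interval. It follows that $g\le C$ on $[0,N_1]$, provided that $N_1\ge1$ or $g(0)\le C$.

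In that case, (6) and $|c|\le\Gamma$ give $L=\lambda+O(H^3)$. Hence $y_N=-n\rho-3E+O(H^3)$, and
$$
-2.2-CH\le H_N/H\le CH .\tag{13}
$$

Let $\delta$ denote a first variation of the solution at fixed $N$. Define
$$
m=H^{5/4}+EH^{-5/4},\qquad d=H^{5/4}|\delta\hat\nu|+\frac{|\delta E|}m+H^3|\delta z| .
$$
With $b=g/2$, let $(v_1,v_2)$ solve
$$
(v_1)_N=b\,v_2,\qquad (v_2)_N=n(v_1-v_2),\qquad v_1(0)=v_2(0)=1 .\tag{14}
$$
The ratio $x=v_1/v_2$ obeys $x_N=b-nx(x-1)$, so $1\le x\le C$. Therefore $v_2$ is nondecreasing and $v_2\ge1$.

**Lemma 3.** *There is $c_0>0$ such that the following holds for small $\eta$. Along a tame solution with $g\le C$, suppose that $|\delta y-1|+|\delta L-1|+d\le c_0$ at $N=0$. Then, on $[0,N_1]$,*
$$
\tfrac12v_2\le\delta y,\ \delta L\le Cv_2,\qquad d\le v_2 .
$$

*Proof.* Put $D=|\delta y|+|\delta L|+d$. Since $E\le CH^2$, we have $m\le CH^{3/4}$. Counting weights gives
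$$\delta P_j=O(H^{j-2}D),\qquad \delta(P_j/H)=O(H^{j-3}D),\qquad \delta(R/H)=O(H^9D).$$

A nonnegative smooth function obeys Glaeser's inequality $|\nabla\Gamma|\le C\sqrt\Gamma$ on compact subsets of its open domain [17]. With $\Gamma E\le CH^3$, the two delicate terms in $\delta L_N$ satisfy
$$
\frac\Gamma H|\delta E|\le\big(\Gamma H^{1/4}+gH^{3/4}\big)d,\qquad
\frac EH|\nabla\Gamma|\,|\delta\hat\nu|\le C\frac{\sqrt{\Gamma E}\sqrt E}{H^{9/4}}\,d\le CH^{1/4}d .
$$
Varying (7) therefore gives
$$
\delta L_N=b\,\delta y+O(H^{1/4}D),\qquad \delta y_N=n(\delta L-\delta y)+O(H^{1/4}D).
$$
For the other components, it gives
$$
\begin{gathered}
|\delta\hat\nu|_N\le CD/H,\qquad |\delta z|_N\le CH|\delta z|+CD/H^2,\\
|\delta E|_N\le(-3+CH)|\delta E|+C(E/H+H^9)D .
\end{gathered}
$$
Now $E/H+H^9\le CH^{1/4}m$. By (7), (13), and $\frac54\times2.2<3$, we also have $m_N/m\ge-3-CH$. Together with (13), these bounds yield $d_N\le CH^{1/4}D$.

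The propagator of (14) from $N'$ to $N$ has nonnegative entries and maps $v(N')$ to $v(N)$. Its entries are thus at most $Cv_2(N)/v_2(N')$. By variation of constants,
$$\Xi=\big(|\delta L-v_1|+|\delta y-v_2|+d\big)/v_2$$
satisfies
$$\Xi(N)\le Cc_0+C\int_0^NH^{1/4}(1+\Xi)\,dN'.$$
Since $\int H^{1/4}dN\le C\eta^{1/4}$, Grönwall's inequality gives $\Xi\le\frac12$ for small $c_0$ and $\eta$. ∎

The tangent $\partial/\partial\lambda$ of a $\lambda$-line meets the initial condition of Lemma 3. It has $\delta\mathcal H=1/(2\mathcal H)$, so (6) gives $\delta y,\delta L=1+O(H)$ and $\delta\hat\nu=O(1/H)$. Since $z-\zeta\in I$, we also have $|\delta z|\le C(|z|+\rho)/H$, and hence $|\delta E|\le C(E/H+H^2)$. Thus $d=O(H^{1/4})$.

*Completion of the proof.* We may assume $\Lambda\le h_*^2$. Define $N_\Lambda\in[1,\infty]$ by
$$h_*e^{-N_\Lambda/2}=\Lambda .$$
Take two states $\lambda_-<\lambda_+$ of $\mathcal A_\Lambda$ on one $\lambda$-line. By Lemma 2, both solutions are tame on $[0,N_\Lambda]$ with constant $\eta/2$, where $\eta=C\sqrt{h_*}$.

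All states between them are tame at $N=0$. They have $g(0)\le C$, because $g=\Gamma|\zeta|^2/\mathcal H^3+O(1)$ and the first term is largest at the lower end.

Suppose that they are all tame on $[0,N_1]$ with $N_1\le N_\Lambda$. By Lemma 3, $y$ and $L$ increase along the family at each $N$. Hence
$$H_-\le H\le H_+,\qquad L\ge L_-\ge-CH_-^3\ge-CH^3 .$$
These bounds strictly improve the tameness conditions on $\lambda$ and $H$. By continuity, the whole family is tame on $[0,N_\Lambda]$. Lemma 3 now gives
$$
\tfrac12(\lambda_+-\lambda_-)\le y_+(N)-y_-(N)\le y_+(N).
$$
By (10), the right side is at most $C\Lambda$ at $N=N_\Lambda$, or tends to zero if $\Lambda=0$. This is the diameter bound, and Fubini's theorem gives the measure bound.

Finally, near a given state of $\mathcal A_0$, the initial condition of Lemma 3 holds for all directions in a cone about $\partial/\partial\lambda$. The same argument shows that no two nearby states of $\mathcal A_0$ are joined by a segment in this cone. This is the Lipschitz property. ∎

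## Appendix C. Proof of Theorem 2

In the KSV model, (3) holds for all $f>0$, with $U=f^2/6-1/2-u/f$. Then $U_\chi+2U=f^2-1$, so
$$
p'=-3\mathcal Hp+\mathcal H^2-\tfrac12(f^2-1)-p^2-\tfrac{n-2}2\rho .\tag{15}
$$
The function $\mathcal H$ is nonincreasing and $u$ is nondecreasing. Either $\mathcal H\to-\infty$, or $\mathcal H$ has a finite limit $\mathcal H_\infty$. Assume the latter, so that $p^2+\rho$ is integrable.

The solution then exists for all $\tau$. On a finite interval, $\chi$ is bounded because $p\in L^2$, and $p$ is bounded by (15). The constraint shows that $u$ is integrable. Since $\dot h=d\epsilon/df-u-2h^2$, we have $u'\le C(1+u^2)$. Grönwall's inequality then bounds $u$.

On the intervals $[T,T+1]$, both $\int(p^2+\rho)$ and the oscillation of $\chi$ tend to zero as $T\to\infty$. Integrating (15) against a bump function gives $f^2\to1+2\mathcal H_\infty^2$. Then $\int_T^{T+1}|p'|\to0$, so $p\to0$. The constraint and the monotonicity of $u$ give $u\to-f_\infty^3/3$ and $\rho\to0$. The limit is thus a vacuum.

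If $\mathcal H_\infty<0$, then $u<-1/3$ throughout. This gives $\mathcal H^2\ge\lambda(u)>0$, so $\mathcal H$ could not have changed sign. Hence $\mathcal H_\infty\ge0$, which proves the trichotomy.

It also follows that $\mathsf C$ consists of the states for which $\mathcal H$ becomes negative, so $\mathsf C$ is open. At a de Sitter vacuum, the transverse eigenvalues are $-n\mathcal H$ and the roots of $X^2+3\mathcal HX+U_{\chi\chi}/2=0$. All have negative real part. Near a curve of fixed points with this property, every solution converges to a nearby point of the curve [18]. Hence $\mathsf{dS}$ is open.

Fix a small $\lambda_1>0$. For $(\zeta,\rho)$ close to zero with $\rho>0$, the state with $\lambda=\lambda_1$ is in $\mathsf{dS}$. States with $\lambda<0$ are in $\mathsf C$, because $\lambda$ is nonincreasing. So the $\lambda$-line contains a state of $\mathsf M$ in between.

Any such solution has $\lambda\ge0$ and decreasing $\mathcal H$, so it stays in $\mathcal U$. By Theorem 1, the state is unique; call it $\lambda_*(\zeta,\rho)$. By connectedness, $\mathsf{dS}$ lies above it and $\mathsf C$ below. The function $\lambda_*$ is continuous because $\mathsf M$ is closed, and it is locally Lipschitz by Theorem 1.

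Every solution in $\mathsf M$ eventually enters this region. The flow map for a fixed time is a local diffeomorphism, so the description holds at every point of $\mathsf M$. ∎

## Appendix D. Proof of Theorem 3

Start from a state of $\mathsf M$ near equilibrium with $E>H^5$. An oscillating solution passes through such states at arbitrarily late times. By (12), the inequality also holds if $\rho\le\mathcal H^2/4$. The constants below are locally uniform in the starting state.

**The critical solution.** By (10), $H\le CH(0)^{1/2}e^{-N/4}$. Hence
$$(Ee^{3N})_N=O(H)\,Ee^{3N}+O\big(H(0)^{13/2}e^{-N/4}\big),$$
and $E=Ae^{-3N}\big(1+O(e^{-N/4})\big)$ with $A\ge E(0)/2$.

Put $Y=ye^{2N}(\Gamma A)^{-2/3}$. Then $g=Y^{-3/2}\big(1+O(e^{-N/4})\big)$, and the bound on $g$ gives $Y\ge c$. As $\Gamma$ is a positive constant, $E=O(H^3)$. Integrate $L_N=-\Gamma E/H+O(H^3)$ from infinity, where $L=0$, and insert the result in $y_N$. This gives
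$$
Y_N=-(n-2)Y+\tfrac n2\langle Y^{-1/2}\rangle+O\big((1+Y)e^{-N/4}\big),
$$
where $\langle F\rangle(N)=2\int_N^\infty e^{-2(N'-N)}F\,dN'$ is an average over the future. So $Y$ is also bounded above.

Let $Y_*^{3/2}=n/(2n-4)$ and $Z=Y/Y_*$. Then
$$Z_N=(n-2)\big(\langle Z^{-1/2}\rangle-Z\big)+O(e^{-N/4}).$$
Put $\varphi(N)=\sup_{N'\ge N}|\ln Z|$. After time $N$, the average lies between $e^{-\varphi(N)/2}$ and $e^{\varphi(N)/2}$. Integrating from $N$ gives
$$\varphi(N+T)\le\big(\tfrac12+Ce^{-T}\big)\varphi(N)+Ce^{-N/4}.$$
Choosing $T$ large shows that $Z=1+O(e^{-cN})$. Therefore
$$
H\asymp e^{-N},\qquad \tau H\to1,\qquad L/y\to1-\tfrac2n,\qquad b=b_\infty+O(e^{-cN}),\qquad b_\infty=1-\tfrac2n .
$$
Since $f\to1$, these relations give the stated limits. They also show that the starting state is oscillating. As $E>H^5$ is an open condition, the first two claims of the theorem follow.

**The exponent.** Raise $\lambda$ from $\lambda_*$ by a small $\ell>0$, and let $\Lambda$ be the final vacuum energy. Then $\Lambda\to0$ as $\ell\to0$, because $\Lambda\le\mathcal H^2$ at any fixed time.

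Both ends of this segment are in $\mathcal A_\Lambda$. By Appendix B, on $[0,N_\Lambda]$,
$$
y_+-y_*\asymp\int v_2\,d\lambda,\tag{16}
$$
where $y_*$ belongs to the critical solution and the integral runs over the segment.

Put $\Delta=y_+/y_*-1$. At $N_\Lambda$ we have $y_+\ge\Lambda/2$ and $y_*\asymp(\Lambda/h_*)^4$. So for small $\ell$ there is a first time $N_\ell<N_\Lambda$ with $\Delta=1$. Since $v_2$ is nondecreasing, (16) gives
$$\Delta(N)\le Ce^{-2(N_\ell-N)}\qquad\text{for }N\le N_\ell .$$

On this interval, every solution from the segment has $y/y_*=1+O(\Delta)$. By $d\le v_2$, it also has $|E-E_*|\le CH^{5/4}y_*\Delta\le CE_*\Delta$. Thus $b-b_\infty=O(e^{-cN}+\Delta)$, whose integral over $[0,N_\ell]$ is bounded uniformly.

Let $x_\infty>1$ solve $nx_\infty(x_\infty-1)=b_\infty$. The ratio $x=v_1/v_2$ satisfies
$$|x-x_\infty|_N\le-n|x-x_\infty|+|b-b_\infty|,$$
so $\int_0^{N_\ell}|x-x_\infty|\,dN\le C$. Since $(\ln v_2)_N=n(x-1)$, it follows that on $[0,N_\ell]$
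$$
v_2\asymp e^{\kappa N},\qquad \kappa=n(x_\infty-1),\qquad \kappa(\kappa+n)=n-2 .
$$
The condition $\Delta(N_\ell)=1$ now reads $\ell\,e^{(2+\kappa)N_\ell}\asymp1$.

It remains to compare $\Lambda$ with $e^{-2N_\ell}$. On one hand, $\Lambda\le2y_+(N_\ell)\le Ce^{-2N_\ell}$. On the other hand, (10), (16), and the monotonicity of $v_2$ give
$$
C\Lambda\ge(y_+-y_*)(N_\Lambda)\ge c\,(y_+-y_*)(N_\ell)\asymp e^{-2N_\ell}.
$$
Hence $\Lambda\asymp\ell^{2/(2+\kappa)}=\ell^\beta$.

Since $\lambda_*$ is locally Lipschitz, $\ell$ is comparable to the distance from $\mathsf M$. Flow maps for a fixed time change distances by bounded factors, which extends (8) to all oscillating states. ∎

## Appendix E. Proof of Theorem 4

Near a de Sitter vacuum, the source (9) is smooth and quadratic in $\dot f$. It does not change the linearization, and stability follows as in Appendix C.

In this appendix, put $dN=\mathcal H\,d\tau$ and $P=p^2/\mathcal H^2$, and define
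$$(\Omega_\lambda,\Omega_\zeta,\Omega_\rho)=(\lambda,|\zeta|^2,\rho)/\mathcal H^2 .$$
These fractions sum to one. Constants may depend on $\gamma$. For $\lambda>0$ we have $f=1+O(\mathcal H)$, and (3), (4), and (9) give
$$
\begin{gathered}
(\ln\lambda)_N=-\gamma P+O(\mathcal H),\qquad (\ln|\zeta|^2)_N=-6P/\Omega_\zeta+O(\mathcal H),\\
(\ln\mathcal H^2)_N=-6P-4\Omega_\rho .
\end{gathered}
$$
So $\lambda$ and $\mathcal H$ stay positive, and $N\to\infty$. With $\psi=\xi p/(2\omega\mathcal H)=O(\mathcal H)$, identity (11) gives
$$
P=\tfrac12\Omega_\zeta+\psi_N+O(\mathcal H).
$$

Consider the maximal interval on which $\Omega_\zeta\ge\Omega_\zeta(0)/2$, so that $\Omega_\zeta>20/\gamma$. There $(\ln\mathcal H^2+6\psi)_N\le-c$ for small $h_0$, and hence $\int\mathcal H\,dN=O(h_0)$. The derivative of $\Omega_\zeta$ is bounded, so $\psi_N/\Omega_\zeta=(\psi/\Omega_\zeta)_N+O(\mathcal H)$. Integration gives, uniformly in $N$,
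$$
\begin{aligned}
\ln\frac{\Omega_\lambda(N)}{\Omega_\lambda(0)}&=\int_0^N\Big(3\Omega_\zeta+4\Omega_\rho-\frac\gamma2\Omega_\zeta\Big)dN'+O(h_0)\le-6N+O(h_0),\\
\ln\frac{\Omega_\zeta(N)}{\Omega_\zeta(0)}&=\int_0^N(\Omega_\rho-3\Omega_\lambda)\,dN'+O(h_0)\ge-\frac12-O(h_0).
\end{aligned}
$$
Since $\frac12<\ln2$, the interval is all of $N\ge0$ when $h_0$ is small.

Thus $\mathcal H\to0$ and $\Omega_\lambda\to0$, and the solution tends to the Minkowski vacuum. The second relation and $\Omega_\zeta\le1$ show that $\Omega_\rho$ is integrable. Its derivative is bounded, so $\Omega_\rho\to0$ and $\Omega_\zeta\to1$. Then $\mathcal H^2e^{3N}$ tends to a positive constant, which gives $\tau\mathcal H\to2/3$.

The Jordan-frame rate is $h=\sqrt f(\mathcal H-p)$, and $p$ oscillates with an amplitude comparable to $\mathcal H$. The limit $th\to2/3$ in Theorem 4 is therefore meant for the rate averaged over an oscillation. Precisely, since $f\to1$, the scale factor satisfies $a/t^{2/3}\to\text{const}>0$. ∎
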